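\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Map}{\mathrm{Map}}

\title{\large{\textbf{SIMPLY AND TANGENTIALLY HOMOTOPY EQUIVALENT MANIFOLDS WITH CURVATURE BOUNDS AND ARBITRARY FINITE FUNDAMENTAL GROUP}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every nontrivial finite group is the fundamental group of infinitely many simply and tangentially homotopy equivalent but pairwise non-homeomorphic closed manifolds which are almost nonnegatively curved and admit metrics of uniformly pinched positive Ricci curvature. For a large class of groups, containing all finite simple groups and all nontrivial finite nilpotent groups, the manifolds also admit metrics with $0\leq\sec\leq 1$ and bounded diameter. They then occur as souls of codimension three in a single open manifold.
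\end{abstract}

\section{Introduction}
A simple and tangential homotopy type of closed simply connected manifolds of dimension at least five contains only finitely many diffeomorphism types, by the theory of W. Browder and S. Novikov. Torsion in the fundamental group destroys this finiteness. This was shown by C.T.C. Wall \cite{W} for fake lens spaces, and by S. Chang and S. Weinberger \cite{CW} for all oriented manifolds of dimension $4k+3\geq 7$. Their manifolds come from surgery theory, which gives no control of the sectional or the Ricci curvature.

S. Ottenburger \cite{Ot1,Ot2} found such families among homogeneous spaces. His examples are lens space bundles over $S^2$ of dimension five, and their fundamental groups are cyclic of order prime to six. He has recently constructed metrics of positive sectional curvature on them \cite{Ot3}.

The topological phenomenon occurs for every nontrivial finite group. The aim of this work is to show that it does so under curvature bounds as well.

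Recall that $M$ is \textit{almost nonnegatively curved} if for each $\epsilon>0$ it admits a metric with $\sec\cdot\,\mathrm{diam}^2\geq-\epsilon$. A homotopy equivalence is \textit{tangential} if it preserves the stable tangent bundle.

\begin{thm}\label{all}
Let $G$ be a nontrivial finite group. There are $\delta>0$ and infinitely many pairwise non-homeomorphic closed smooth manifolds $M_k$ with fundamental group $G$ such that:
\begin{itemize}
\item[(i)] Any two of them are related by a simple and tangential homotopy equivalence, and the manifolds $M_k\times\R^3$ are all diffeomorphic.
\item[(ii)] Each $M_k$ is almost nonnegatively curved.
\item[(iii)] Each $M_k$ admits a metric with $\mathrm{Ric}\geq\delta$ and $|\sec|\leq 1$.
\end{itemize}
\end{thm}

By the theorem of J. Cheeger and D. Gromoll \cite{CG}, a complete open manifold with $\sec\geq 0$ is a vector bundle over a soul. I. Belegradek \cite{Be} showed that one manifold can have infinitely many non-homeomorphic souls, and V. Kapovitch, A. Petrunin and W. Tuschmann \cite{KPT} achieved this with uniform bounds on curvature and diameter. In codimension less than four the fundamental group enters. Belegradek, S. Kwasik and R. Schultz \cite[Theorem 1.3]{BKS} proved that, for souls of dimension at least five, it then has to be nontrivial. They also observed that nonnegatively curved Chang--Weinberger families would give souls of codimension three, and \cite{Ot1} realized this for the cyclic groups above. We extend this to a much larger class of groups.

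Call a subgroup $C$ of prime order in a finite group \textit{separated} if it is not contained in the subgroup generated by those conjugates $C'\neq C$ which commute with $C$. Call $G$ \textit{admissible} if it has a subgroup of prime order which maps isomorphically onto a separated subgroup of some quotient of $G$.

\begin{thm}\label{souls}
If $G$ is admissible, then the manifolds in Theorem \ref{all} can be chosen to admit also metrics with
\[0\leq\sec\leq 1\quad\textrm{and}\quad\mathrm{diam}\leq D,\]
where $D$ is independent of $k$. Hence there is an open manifold with fundamental group $G$ carrying infinitely many complete metrics with $0\leq\sec\leq 1$ whose souls are pairwise non-homeomorphic, have diameter at most $D$, and have trivial normal bundle of rank three.
\end{thm}

\begin{prop}\label{groups}
A finite group is admissible if it has a normal subgroup of prime order, a nontrivial cyclic Sylow subgroup, or a nonabelian minimal normal subgroup. In particular all finite simple groups, all nontrivial finite nilpotent groups and all nontrivial finite groups without nontrivial abelian normal subgroups are admissible.
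\end{prop}

Write $\mathfrak{M}^u_{\sec\geq 0}$ for the moduli space of complete nonnegatively curved metrics with the topology of uniform smooth convergence.

\begin{cor}\label{cor}
(i) Every admissible group is the fundamental group of an open manifold $M\times\R^3$, with $M$ closed, such that $\mathfrak{M}^u_{\sec\geq 0}(M\times\R^3)$ has infinitely many components.

(ii) Every nontrivial finite group has infinitely many topologically inequivalent free actions on one closed simply connected manifold whose quotients satisfy the conclusions of Theorem \ref{all}.
\end{cor}

The fundamental group of an almost nonnegatively curved manifold is virtually nilpotent \cite{FY}. Our method also applies to many infinite groups of this kind.

\begin{thm}\label{nil}
Let $\Gamma$ be a finitely generated virtually nilpotent group with an element of odd prime order. Then $\Gamma$ is the fundamental group of infinitely many pairwise non-homeomorphic closed manifolds which satisfy (i) and (ii) of Theorem \ref{all} and admit metrics with $|\sec|\leq 1$ and uniformly bounded diameter.
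\end{thm}

We have not been able to remove the hypothesis on $G$ from Theorem \ref{souls}. Moreover, the dimension of our examples depends on the group and is usually large.

The idea of twisting a manifold over $S^2$ by a circle action and measuring the result by $\rho$-invariants is taken from \cite{Ot1}. What has to be found is a substitute for the lens space fibre when $G$ does not act freely on any sphere. Obvious candidates such as $U(n)/G$ are of no use, because an additional free circle action makes the $\rho$-invariants vanish. We use a single sphere bundle over a product of projective spaces and flag manifolds. Coinduced actions and equivariant sphere bundles are familiar tools for constructing free actions, see \cite{Ol,AdS,LO,UY}. Here they have to be arranged so that the $\rho$-invariant varies while the homotopy type and the Pontrjagin classes do not.

The paper has the following parts.

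\medskip\noindent\textit{A criterion for homotopy equivalence:} We associate a sequence $M_k$ to an equivariant vector bundle with circle actions, and give conditions under which a subsequence satisfies (i) of Theorem \ref{all}.

\medskip\noindent\textit{Distinguishing homeomorphism types:} We compute the growth rate of the $\rho$-invariants of the $M_k$.

\medskip\noindent\textit{Souls of codimension three:} For admissible groups we obtain a nonzero growth rate from sums of homogeneous line bundles. This gives nonnegative curvature.

\medskip\noindent\textit{Arbitrary fundamental groups:} For the remaining groups we build the vector bundle by gluing.

\medskip\noindent\textit{Remarks:} We give an example and describe what is left open.

\section{A criterion for homotopy equivalence}
Throughout, $G$ is a finite group and $(e,\ell)$ is either $(0,1)$ or $(1,3)$. The second choice is needed only to deal with involutions. Let $\mu_\ell\subset S^1$ be the group of $\ell$-th roots of unity. Let $v\in H^2(\C P^e;\Z)$ and $x\in H^2(S^2;\Z)$ be the Chern classes of the line bundles associated to the Hopf fibrations. Thus $v=0$ if $e=0$.

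A \textit{datum} consists of
\begin{itemize}
\item a closed connected oriented manifold $Y$ of even dimension with an orientation preserving $G$-action,
\item a Hermitian $G$-vector bundle $V\to Y$ of complex rank $r$,
\item two commuting unitary circle actions $a,b$ on $V$ which cover the identity of $Y$ and commute with $G$,
\end{itemize}
subject to the three conditions below. Since $V$ splits into weight bundles, each Chern root $y_j$ comes with integer weights $a_j,b_j$. Write $S(V)$ for the unit sphere bundle.
\begin{itemize}
\item[(D1)] $G\times\mu_\ell$ acts freely on $S(V)$, where $\mu_\ell$ acts through $a$.
\item[(D2)] $2r-2>\dim Y+2e$, and $b_j\neq 0$ for all $j$.
\item[(D3)] $\sum_j b_j(y_j+a_jv)^m=0$ in $H^*(\C P^e\times Y;\Q)$ for all odd $m\geq 1$.
\end{itemize}
For $k\in\Z$ put
\[E=(S^{2e+1}\times S(V))/S^1,\qquad E_k=(S^3\times E)/S^1,\qquad M_k=E_k/G.\]
In the first quotient $s\in S^1$ acts by $(s^\ell,a(s))$, and in the second $t\in S^1$ acts by $(t,b(t)^k)$. For $e=0$ we simply have $E=S(V)$. By (D1), $G$ acts freely on $E$ and on $E_k$. The manifold $E_k$ has odd dimension at least five, and it is a bundle with fibre $S^{2r-1}/\mu_\ell$ over
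\[B=\C P^e\times S^2\times Y.\]

\begin{lem}\label{pi}
The projection $E_k\to Y$ is an isomorphism on fundamental groups.
\end{lem}
\textbf{Proof.} $E_k$ is the quotient of $S^{2e+1}\times S^3\times S(V)$ by a free action of a 2-torus. So the fibre of $E_k\to Y$ is the quotient of $S^3\times S^{2r-1}$ by a free circle action if $e=0$, and of $S^3\times S^3\times S^{2r-1}$ by a free torus action if $e=1$. Since $r\geq 2$, it is simply connected.\hfill$\square$

\begin{prop}\label{homotopy}
For every datum there is an infinite set $I$ of positive integers such that the manifolds $M_k$, $k\in I$, satisfy (i) of Theorem \ref{all}. The homotopy equivalences can be chosen with trivial normal invariant.
\end{prop}
\textbf{Proof.} \textit{Homotopy type.} Put $F=E/G$. Then $M_k$ is the $F$-bundle over $S^2$ clutched by the $k$-th power of the loop $b$.

Let $P=S^{2e+1}\times S(V)$ and $Q=S^{2e+1}\times Y$. The group $S^1\times G$ acts freely on $P$ with quotient $F$. Let $\mathcal A$ be the space of equivariant self-maps of $P$ covering the identity of $Q$. It is the space of sections of
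\[(P\times_QP)/(S^1\times G)\to F,\]
which is the sphere bundle of a complex vector bundle of rank $r$. By obstruction theory, $\pi_1(\mathcal A,\mathrm{id})$ has a finite filtration by subquotients of the groups $H^j(F;\pi_{j+1}(S^{2r-1}))$. These are finite for $j\neq 2r-2$.

The cover $E$ of $F$ fibres over $\C P^e\times Y$ with fibre a rational homology sphere of dimension $2r-1$. So $H^{2r-2}(F;\Q)=0$ by (D2), and $\pi_1(\mathcal A,\mathrm{id})$ is finite.

If $k$ is a multiple of the order of this group, then the loop $b^k$ is null-homotopic in $\mathcal A$. A null-homotopy gives a fibrewise self-map of $D^2\times F$ which is homotopic to the identity and restricts to the clutching map on the boundary. Together with the identity over the other hemisphere it defines a homotopy equivalence
\[h_k:M_k\to M_0=S^2\times F.\]
Its restrictions to the two halves and to their intersection are simple. So $h_k$ is simple by the sum formula for Whitehead torsion. By construction $h_k$ lifts to a map $E_k\to E_0$ over $B$.

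\textit{Pontrjagin classes.} The torus acts on $S^{2e+1}\times S^3\times Y$ with finite stabilizers and orbit space $B$. So an equivariant vector bundle on this manifold has rational characteristic classes in $H^*(B;\Q)$. The one defined by $V$ has Chern roots $y_j+a_jv/\ell+kb_jx$. Hence the total rational Pontrjagin class of $E_k$ is the pullback of
\[p(B)\prod_j\bigl(1+(y_j+a_jv/\ell+kb_jx)^2\bigr).\]
Since $x^2=0$, the power sum of these roots of even order $m+1$ depends on $k$ only through the term
\[(m+1)kx\sum_jb_j(y_j+a_jv/\ell)^m.\]
This vanishes by (D3), because $v\mapsto v/\ell$ defines a ring automorphism. As $H^*(M_k;\Q)$ injects into $H^*(E_k;\Q)$, the map $h_k$ preserves rational Pontrjagin classes.

\textit{Normal invariants.} We conclude as in \cite{BKS,Ot1}. Normal invariants lie in the finitely generated abelian group $[M_0,\mathrm{F/O}]$, and Pontrjagin classes detect this group modulo torsion. So the normal invariant of $h_k$ is constant on an infinite set $I$.

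For $k,l\in I$ the simple homotopy equivalence $h=h_l^{-1}h_k$ then has trivial normal invariant, by the composition formula. In particular it is tangential. The inclusion $M_l\times S^2\subset M_l\times D^3$ is an isomorphism on fundamental groups. By the $\pi$-$\pi$ theorem \cite[Theorem 3.3]{W} and the $s$-cobordism theorem, $h\times\mathrm{id}_{D^3}$ is therefore homotopic as a map of pairs to a diffeomorphism. Thus $M_k\times\R^3$ and $M_l\times\R^3$ are diffeomorphic.\hfill$\square$

\section{Distinguishing homeomorphism types}
Let $g$ be an orientation preserving diffeomorphism of finite order of an oriented manifold $W$ of even dimension, with compact fixed point set $W^g$ in the interior. Let $\cL(W^g)$ be Hirzebruch's $L$-class, and put
\[\cL_g=\cL(W^g)\prod_j\coth(z_j+i\varphi_j/2),\qquad L(g,W)=\langle\cL_g,[W^g]\rangle.\]
Here the $z_j$ are the Chern roots of the normal bundle and $e^{i\varphi_j}$ the corresponding eigenvalues of $g$. As usual, the factor belonging to the eigenvalue $-1$ is read as the Euler class of that eigenbundle divided by its $L$-class, with twisted coefficients if necessary.

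We recall the following facts from \cite[Section 7]{AS}, \cite{HZ} and \cite[Chapter 14B]{W}. Let a finite group act freely and preserving orientation on a closed oriented manifold $N$ of odd dimension. Some multiple of $N$ bounds a free action. For $g\neq 1$ there is an invariant $\rho(g,N)$, additive under disjoint union, such that
\begin{equation}\label{rho}
\rho(g,N)=L(g,W)-\sign(g,W)
\end{equation}
whenever $N=\partial W$ equivariantly. It is preserved by orientation preserving equivariant homeomorphisms. If the group is $G\times\mu_\ell$, then applying (\ref{rho}) to a free null-bordism gives
\begin{equation}\label{average}
\rho(g,N/\mu_\ell)=\frac1\ell\sum_{\zeta\in\mu_\ell}\rho(g\zeta,N),\qquad 1\neq g\in G.
\end{equation}

Now fix a datum and an element $g\neq1$ of $G$. For $\omega\in H^*(\C P^e\times Y^g;\C)$ put
\[\lambda(\omega)=\langle\omega\,\cL_g,[\C P^e\times Y^g]\rangle,\]
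where $\cL_g$ belongs to the action on $Y$. Let $\zeta\in\mu_\ell$. Over each component of $Y^g$ split the weight bundles of $V$ into eigenbundles of $g\zeta$. Let $e^{i\theta_j}$ be the eigenvalue belonging to the root $y_j$, which is different from $1$ by (D1). Define
\[u_j=y_j+a_jv+i\theta_j/2,\qquad A(g\zeta)=\lambda\Bigl(\frac{d}{dt}\Big|_{t=0}\prod_j\coth(u_j+tb_j)\Bigr).\]
If no eigenvalue equals $-1$, then
\begin{equation}\label{A}
A(g\zeta)=\lambda\Bigl(\prod_j\coth u_j\cdot\sum_jb_j\,\sigma(u_j)\Bigr),\qquad\sigma(u)=\frac{\coth'u}{\coth u}=\frac{-2}{\sinh 2u}.
\end{equation}

\begin{prop}\label{growth}
As $k\to\infty$,
\[\rho(g,E_k)=\frac{k}{\ell^2}\sum_{\zeta\in\mu_\ell}A(g\zeta)+O(1).\]
Suppose that the sum is nonzero and that $\pi_1(E_k)$ is a characteristic subgroup of $\pi_1(M_k)$. Then the set $I$ of Proposition \ref{homotopy} has an infinite subset for which the $M_k$ are pairwise non-homeomorphic.
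\end{prop}
\textbf{Proof.} Let $V_k\to B$ be the vector bundle obtained from $S^{2e+1}\times S^3\times V$ by dividing out the torus action $(s,t,a(s)b(t)^k)$. Its Chern roots are $y_j+a_jv+kb_jx$.

The fixed point set of $g\zeta$ in the disc bundle of $V_k$ is $\C P^e\times S^2\times Y^g$. Evaluation on $S^2$ picks out the coefficient of $x$, so the first term in (\ref{rho}) equals $kA(g\zeta)$. The second term is bounded by the total Betti number of $B$. Thus
\[\rho(g\zeta,S(V_k))=kA(g\zeta)+O(1).\]
For $\ell=1$ we have $E_k=S(V_k)$, and the formula follows.

Let $\ell=3$. Both $E_k$ and $S(V_k)/\mu_3$ are bundles over $\C P^1\times S^2$ with fibre $S(V)/\mu_3$, associated to the same action of $S^1/\mu_3\times S^1$. The principal bundles have Chern classes $(v,x)$ and $(3v,x)$ respectively. The second principal bundle is bordant to three copies of the first, over the product of $S^2$ with a 3-sphere minus four balls. The associated bundle over this bordism is a free $G$-manifold whose Betti numbers are bounded independently of $k$. So (\ref{rho}) gives
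\[3\rho(g,E_k)=\rho(g,S(V_k)/\mu_3)+O(1),\]
and the formula follows from (\ref{average}).

For the last statement note that the maps $h_k$ identify the subgroups $\pi_1(E_k)$ with each other. Since these are characteristic, a homeomorphism $M_k\to M_l$ lifts to a homeomorphism $E_k\to E_l$ which is equivariant up to an automorphism of $G$. So it preserves $\max_{h\neq1}|\rho(h,E_k)|$, and this number tends to infinity.\hfill$\square$

\begin{lem}\label{sigma}
If $m\geq0$ is even, then $\sigma^{(m)}$ is an odd function and $\sigma^{(m)}(i\theta/2)\neq0$ for all real $\theta\notin\pi\Z$.
\end{lem}
\textbf{Proof.} The function $\sigma$ is odd, and $\sigma^{(m)}(i\theta/2)$ is a nonzero multiple of the $m$-th derivative of $1/\sin\theta$. The Taylor series of $1/\sin\theta$ at $\pi/2$ converges on $(0,\pi)$ and consists of the even powers, with positive coefficients. So all even derivatives are positive on $(0,\pi)$. Translation by $\pi$ only changes their sign.\hfill$\square$

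\section{Souls of codimension three}
For a subgroup $H\subset G$ and an $H$-manifold $X$ let $\Map_H(G,X)$ be the coinduced $G$-manifold. It is a product of copies of $X$ indexed by $G/H$. The group $G$ permutes the factors, and $H$ acts on the factor belonging to the trivial coset as it does on $X$. If $H$ has no fixed point on $X$, then no conjugate of $H$ has a fixed point on $\Map_H(G,X)$.

For a prime $q$ let
\[X_q=U(2q)/U(2)^q\]
be the manifold of ordered $q$-tuples of mutually orthogonal complex 2-planes in $\C^{2q}$. Cyclic permutation of the planes is a free action of $\Z/q$ which is isometric for the normal homogeneous metric. It preserves the orientation. For $q=2$ this holds because it acts by $-1$ on a class in $H^2(X_2)$ whose fourth power is nonzero.

The Euler characteristic of $X_q$ is positive. Moreover $X_q$ is an iterated bundle of the Grassmannians of 2-planes in $\C^{2j}$, $1\leq j\leq q$, which have signature $j$. Hence $\sign(X_q)=q!$. The next lemma shows why these numbers matter.

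\begin{lem}\label{cyclic}
Let $p$ be a prime, let $X$ be a closed complex manifold, and let $g$ permute the factors of $X^p$ cyclically. If $p=2$, then $L(g,X^p)=\chi(X)$. If $p$ is odd, then $L(g,X^p)=\sign(X)$, and the degree zero term of $\cL_g$ is nonzero.
\end{lem}
\textbf{Proof.} The fixed point set is the diagonal. Each Chern root $z$ of $X$ contributes the factor $z\prod_{j=0}^{p-1}\coth(z+i\pi j/p)$ to $\cL_g$. This equals $z$ for $p=2$ and $z\coth(pz)$ for odd $p$. In top degree, $\prod z\coth(pz)$ agrees with $\prod z\coth z=\cL(X)$.\hfill$\square$

\begin{lem}\label{line}
Let $G$ be admissible. There are an element $g\in G$ of prime order $p$, a $G$-manifold $Y$ which is a product of complex projective spaces and manifolds $X_q$, and a Hermitian $G$-line bundle $L\to Y$ with the following properties.
\begin{itemize}
\item[(a)] $G$ preserves the orientation. Each stabilizer $G_y$ is a $p$-group and acts faithfully on $L_y$.
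\item[(b)] $S(L)$ has a $G\times S^1$-invariant metric with $\sec\geq0$.
\item[(c)] Let $Y_\theta\subset Y^g$ be the set over which $g$ acts on $L$ by $e^{i\theta}$. For some $\theta$ the polynomial $\langle e^{tc_1(L)}\cL_g,[Y_\theta]\rangle\in\C[t]$ is nonzero.
\end{itemize}
\end{lem}
\textbf{Proof.} Let $C=\langle g\rangle$ map isomorphically onto a separated subgroup $\bar C=\langle\bar g\rangle$ of a quotient $\bar G$. Let $H$ be the normalizer of $\bar C$. Let $K$ be generated by the other conjugates of $\bar C$ which commute with $\bar C$. Then $\bar C$ and $K$ are normal in $H$ and intersect trivially.

Induce a nontrivial character of $\bar C=(\bar C\times K)/K$ up to a unitary representation $U$ of $H$. On $U$ the group $K$ acts trivially, and $\bar g$ has no nonzero fixed vector. Put
\[Y=\Map_H(\bar G,P(U))\times\prod_{C'}\Map_{C'}(G,X_{|C'|}),\]
where $C'$ runs through representatives of the conjugacy classes of subgroups of prime order in $G$ other than the class of $C$. Let $L$ be the tensor product of the tautological bundles of all factors $P(U)$. The action on $Y$ preserves the orientation. The circle bundle $S(L)$ is the quotient of a Riemannian product of round spheres and normal homogeneous spaces by a free isometric torus action, which is normalized by $G$. This gives (b).

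Next we describe the action of $g$. It preserves the factor $P(U)$ belonging to the trivial coset. Suppose that it fixes another coset $fH$. Then $f^{-1}\bar Cf$ is different from $\bar C$ and normalizes it. Since $\mathrm{Aut}(\bar C)$ has order prime to $p$, it commutes with $\bar C$ and so lies in $K$. Thus $g$ acts trivially on that factor and on its tautological bundle.

All other factors $P(U)$, and all factors $X_q$, are permuted in cycles of length $p$. At a fixed point $g$ acts trivially on the tensor product of the $p$ tautological lines belonging to such a cycle. So at each point of $Y^g$ the element $g$ acts on $L$ by one of its eigenvalues on $U$, which is not $1$.

By the choice of the factors $X_q$, each subgroup of prime order in a stabilizer $G_y$ is conjugate to $C$. Hence it acts nontrivially on $L_y$. This proves (a).

Let $e^{i\theta}$ be an eigenvalue of $g$ on $U$, with eigenspace $U_\theta$. The polynomial in (c) is a product of polynomials, one for each orbit of $g$ on the set of factors. We check that each of them is nonzero.
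\begin{itemize}
\item For $P(U_\theta)\subset P(U)$ no normal eigenvalue is $-1$, since either $p$ is odd or $U_\theta=U$. So $\cL_g$ has nonzero degree zero term, and the coefficient of $t^{\dim_\C P(U_\theta)}$ is nonzero.
\item The same argument applies to a factor with trivial action and, if $p$ is odd, to a cycle of factors $P(U)$.
\item For a cycle of factors $P(U)$ with $p=2$, and for each cycle of factors $X_q$, the constant term is nonzero by Lemma \ref{cyclic}.\hfill$\square$
\end{itemize}

\begin{prop}\label{datumA}
Let $G$ be admissible. There is a datum with $\sum_\zeta A(g\zeta)\neq0$ in which $V$ is a sum of powers of $L$, where $g$, $Y$ and $L$ are as in Lemma \ref{line}.
\end{prop}
\textbf{Proof.} Take $(e,\ell)=(0,1)$ if $p$ is odd and $(e,\ell)=(1,3)$ if $p=2$. Put $w=c_1(L)+v$, and let $\lambda_\theta$ be the part of $\lambda$ coming from $Y_\theta$. Then $\lambda_\theta(e^{tw})$ is $\pm t^e$ times the polynomial in (c). So there is a largest integer $d$ with $\lambda_\theta(w^d)\neq0$ for some $\theta$.

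We may multiply $Y$ by $\C P^1$ with the trivial action and tensor $L$ with its tautological bundle. This preserves (a), (b) and (c) and raises $d$ by one. So we can assume that $d$ is even.

Let $n=e+\frac12\dim Y$ and $a_j=1+jp\ell$ for $0\leq j\leq n$. The Vandermonde matrix is invertible, so there are integers $b_j$ and $\beta\neq0$ such that for $0\leq m\leq n$
\begin{equation}\label{moments}
\sum_jb_ja_j^m=\begin{cases}\beta&\textrm{if }m=d,\\0&\textrm{otherwise.}\end{cases}
\end{equation}
Discard the pairs with $b_j=0$. Then add any number, at least two, of pairs with $a_j=1$ whose $b_j$ are nonzero and have sum zero. This preserves (\ref{moments}), and the total number $r$ of pairs can be any sufficiently large integer. Let
\[V=\bigoplus_jL^{a_j},\]
where $a$ and $b$ act on the $j$-th summand with weights $a_j$ and $b_j$.

Condition (D1) follows from (a), since $a_j$ is prime to $p\ell$ and $p$ is prime to $\ell$. Condition (D2) holds for $r>n+1$. We have $y_j+a_jv=a_jw$ and $w^{n+1}=0$. So (D3) follows from (\ref{moments}), because $d$ is even.

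Suppose that $p$ is odd. Over $Y_\theta$ the element $g$ acts on all summands of $V$ by $e^{i\theta}\neq-1$, so $u_j=a_jw+i\theta/2$. By Taylor expansion and (\ref{moments}),
\[\sum_jb_j\sigma(u_j)=\frac{\beta}{d!}\,\sigma^{(d)}(i\theta/2)\,w^d.\]
Since $\lambda_\theta$ vanishes on higher powers of $w$, formula (\ref{A}) gives
\begin{equation}\label{sumA}
\sum_\zeta A(g\zeta)=\frac{\beta}{d!}\sum_\theta\lambda_\theta(w^d)\,\sigma^{(d)}(i\theta/2)\,\bigl(-i\cot(\theta/2)\bigr)^r.
\end{equation}

Suppose that $p=2$. Then $g$ acts on $V$ by $-1$ over all of $Y^g$. For $\zeta=1$ each factor $\coth u_j=\tanh(a_jw)$ is divisible by $w$. So the derivative defining $A(g)$ is divisible by $w^{r-1}=0$, and $A(g)=0$. The other two elements $g\zeta$ act on $V$ by $e^{i\theta}$ with $\theta=\pi/3$ and $\theta=5\pi/3$. Hence (\ref{sumA}) holds again, with these two angles and with $\lambda$ in place of $\lambda_\theta$.

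In both cases the numbers $\cot(\theta/2)$ are distinct and nonzero. The coefficients of their $r$-th powers do not depend on $r$, and by Lemma \ref{sigma} they are not all zero. So (\ref{sumA}) is nonzero for infinitely many $r$.\hfill$\square$

\medskip
The upper curvature bound comes from the following argument of J.-H. Eschenburg \cite{E} and B. Totaro \cite{To}. Call a Lie algebra of vector fields \textit{locally free} if its nonzero elements vanish nowhere.

\begin{lem}\label{limit}
Let a torus act isometrically on a closed Riemannian manifold $P$. Let $T_k$ be freely acting subtori whose Lie algebras converge to a locally free subalgebra $\mathfrak h$. Then the quotients $P/T_k$ have uniformly bounded curvature and diameter. If the local quotients of $P$ by $\mathfrak h$ have positive Ricci curvature, then the Ricci curvatures of $P/T_k$ have a common positive lower bound for large $k$.
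\end{lem}
\textbf{Proof.} The locally free subalgebras form an open subset of the Grassmannian. By O'Neill's formula the curvature of the local quotient is a continuous function of such a subalgebra and of a 2-plane orthogonal to its orbits. The statements on curvature follow by compactness. The diameters are at most $\mathrm{diam}(P)$.\hfill$\square$

\begin{lem}\label{curvature}
For every datum the manifolds $M_k$, $k\geq 1$, admit metrics with uniformly bounded curvature and diameter. If $Y$ has a $G$-invariant metric with $\mathrm{Ric}>0$, then (iii) of Theorem \ref{all} holds for all large $k$. If $Y$ is almost nonnegatively curved with respect to $G$-invariant metrics, then (ii) holds for all $k$.
\end{lem}
\textbf{Proof.} Choose a unitary connection on $V$ which is invariant under $G$, $a$ and $b$. Together with the Hopf connections and an invariant metric on $Y$ it defines $G$-invariant metrics on the bundles $E\to\C P^e\times Y$ and $E_k\to B$. Their fibres are totally geodesic and have constant curvature $\epsilon^{-2}$, where $\epsilon>0$ is at our disposal. Letting $\epsilon\to0$ in the second bundle proves the last statement, as in \cite[Theorem 0.18]{FY}.

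Now apply Lemma \ref{limit} to $P=S^3\times E$ and the circles $T_k=\{(t,t^k)\}$. Their Lie algebras converge to the line generating $b$, which is locally free by (D2). This gives the first statement.

The local quotient by this line is $S^3\times(E/b)$. Parallel transport in $E$ commutes with $b$. So $E/b\to\C P^e\times Y$ is locally a Riemannian submersion with totally geodesic fibres. These have positive curvature and dimension $2r-2\geq2$. Suppose that $Y$ has $\mathrm{Ric}>0$. Then so has $E/b$ for a small $\epsilon$, by the formulas for the canonical variation \cite[9.70]{Bes} and the compactness of $E$. Fix such an $\epsilon$, apply Lemma \ref{limit} and rescale.\hfill$\square$

\medskip\noindent
\textbf{Proof of Theorem \ref{souls}.} Take the datum of Proposition \ref{datumA}. The manifold $Y$ is simply connected, so $E_k$ is simply connected and $\pi_1(M_k)=G$ by Lemma \ref{pi}. Moreover $Y$ has an invariant metric with $\sec\geq0$ and $\mathrm{Ric}>0$. By Propositions \ref{homotopy} and \ref{growth} and Lemma \ref{curvature}, a subsequence of the $M_k$ satisfies all conclusions of Theorem \ref{all}.

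Consider the nonnegatively curved Riemannian product
\[P=S^{2e+1}\times S^3\times S(L)\times S^{2r-1}.\]
The manifold $E_k$ is its quotient by the free isometric action of a 3-torus, in which $(s,t,z)$ acts by
\[\bigl(s^\ell,\ t,\ z^{-1},\ \mathrm{diag}((sz)^{a_j}t^{kb_j})\bigr).\]
This action commutes with that of $G$ on $S(L)$, so $M_k$ inherits a metric with $\sec\geq0$.

As $k\to\infty$, the Lie algebras of these tori converge to the span of
\[(\ell,0,0;(a_j)),\qquad(0,0,-1;(a_j)),\qquad(0,0,0;(b_j)).\]
This span is locally free, because all $b_j$ are nonzero. After a common rescaling, Lemma \ref{limit} gives $0\leq\sec\leq1$ and $\mathrm{diam}\leq D$. The product metrics on the mutually diffeomorphic manifolds $M_k\times\R^3$ have the souls $M_k\times\{0\}$.\hfill$\square$

\medskip\noindent
\textbf{Proof of Proposition \ref{groups}.} A normal subgroup of prime order is separated, since it has no other conjugates. If the Sylow $p$-subgroups are cyclic, then two different subgroups of order $p$ never commute, so each of them is separated.

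A nonabelian minimal normal subgroup is a product $T_1\times\dots\times T_m$ of simple groups which are permuted by $G$. Every finite simple group has a nontrivial cyclic Sylow subgroup, as a consequence of the classification \cite[Theorem 4.9]{KLST}. Let $C$ have prime order and lie in such a subgroup of $T_1$. Each conjugate of $C$ lies in some $T_i$, and the only one in $T_1$ which commutes with $C$ is $C$ itself. So the others which commute with $C$ lie in $T_2\times\dots\times T_m$, and $C$ is separated.\hfill$\square$

\section{Arbitrary fundamental groups}
In this section $C=\langle g\rangle\subset G$ has odd prime order $p$, and $(e,\ell)=(0,1)$. Let $\chi$ be the character of $C$ with $\chi(g)=e^{2\pi i/p}$. Let $N$ be a closed connected orientable $G$-manifold on which $g$ has a fixed point. For Theorem \ref{all} it will be a point.

\begin{lem}\label{base}
There is a $G$-manifold $Y=N\times Y'$ of even dimension with the following properties. The manifold $Y'$ is simply connected and has an invariant metric with $\sec\geq0$ and $\mathrm{Ric}>0$. The action on $Y$ preserves the orientation, and all stabilizers have order $1$ or $p$. Furthermore $Y^g$ has a component $Z$ such that
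\begin{itemize}
\item[(a)] the group $G_Z=\{f\in G\mid fZ=Z\}$ centralizes $g$,
\item[(b)] $\dim Z=2m$ with $m>0$ even, and $\mathrm{codim}\,Z\equiv2\bmod 4$.
\end{itemize}
\end{lem}
\textbf{Proof.} Consider the subgroups $H\subset G$ whose order is $p^2$ or a prime different from $p$. If $H$ is cyclic, let it act on $X_H=X_q$ through its quotient of prime order $q$. If $H\cong(\Z/p)^2$, let it act on $X_H=\C P^{p-1}$ by the cyclic shift of the coordinates and by the diagonal matrix with entries $e^{2\pi ij/p}$.

In each case $H$ has no fixed point on $X_H$, whereas every element of order $p$ in $H$ has one. So $g$ has a fixed point on $\Map_H(G,X_H)$, and $H$ has none. Put
\[Y'=S\times P(R)\times\prod_H\Map_H(G,X_H).\]
Here $R$ is $\C[G]$ or $\C[G]\oplus\C$. The factor $S$ is a sphere with $\dim S\geq2$ and $\dim S\equiv\dim N\bmod2$. The elements of $G$ which reverse the orientation of $N$ act on $S$ by one fixed reflection, and the others act trivially. Then $G$ preserves the orientation of $Y$. A subgroup whose order is neither $1$ nor $p$ contains one of the groups $H$, so it has no fixed point.

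Let $R_\chi\subset R$ be the eigenspace belonging to $\chi$, and let $Z$ be a component of $Y^g$ lying over $P(R_\chi)$. All points of $Z$ have stabilizer $C$. So an element $f\in G_Z$ normalizes $C$, and it preserves $R_\chi$. Then $fgf^{-1}$ acts on $R_\chi$ by $\chi(g)$, which proves (a).

The codimension of $Z$ is even because $p$ is odd. Adding the trivial summand to $R$ raises it by two. Raising $\dim S$ by two raises $\dim Z$ by two and leaves the codimension unchanged. So (b) can be arranged.\hfill$\square$

\medskip
Let $\Sigma\subset Y$ be the set of points with nontrivial stabilizer. It is a disjoint union of closed submanifolds. We say that a bundle of constant rank has \textit{constant Chern character} if its ordinary rational Chern character equals its rank.

\begin{lem}\label{extend}
Let $W_\Sigma$ be a complex $G$-vector bundle over $\Sigma$ with constant Chern character. Then there are an integer $n\geq1$ and a complex $G$-vector bundle $W$ over $Y$ with constant Chern character such that the following holds. For each $h\neq1$, each eigenbundle of $h$ in $W|_{Y^h}$ has $n$ times the Chern character of the corresponding eigenbundle in $W_\Sigma$.
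\end{lem}
\textbf{Proof.} Pull $W_\Sigma$ back to a closed invariant tubular neighbourhood $\nu$ of $\Sigma$. On $\partial\nu$ the action is free, so the bundle descends to $\partial\nu/G$. There it has constant Chern character, so its reduced class in $K$-theory is torsion. Hence a large multiple of it is trivial. Gluing in a trivial bundle over the complement of $\nu$ extends this multiple of $W_\Sigma$ to a $G$-bundle $W'$ over $Y$.

The class $\ch(W')$ is a unit in $H^{ev}(Y;\Q)^G=H^{ev}(Y/G;\Q)$. The Chern character is a rational isomorphism for the finite complex $Y/G$. So there is a vector bundle $\eta$ over $Y/G$ such that $\ch(\eta)$ is a positive multiple of $\ch(W')^{-1}$. Let $W$ be the tensor product of $W'$ and the pullback of $\eta$. Then $W$ has constant Chern character. Over $\Sigma$ the pullback of $\eta$ has constant Chern character, and the stabilizers act trivially on it. This gives the statement on eigenbundles.\hfill$\square$

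\begin{prop}\label{datumB}
There is a datum over the manifold $Y$ of Lemma \ref{base} with $A(g)\neq0$.
\end{prop}
\textbf{Proof.} \textit{The bundles.} Choose representatives $Z_1=Z,Z_2,\dots$ of the $G$-orbits of components of $\Sigma$. Let $C_i$ be the stabilizer of the points of $Z_i$. Choose nontrivial characters $\chi_i$ of $C_i$, with $\chi_1=\chi$.

For a $C_i$-bundle $\xi$ over $Z_i$ let $\mathrm{Ind}(\xi)$ be the direct image of $G\times_{C_i}\xi$ under the finite covering $G\times_{C_i}Z_i\to G\cdot Z_i$. It is a $G$-bundle, and its restriction to $Z_i$ is the sum of the translates $f_*\xi$ for $f\in G_{Z_i}/C_i$.

Give the normal bundle of $Z$ the complex structure for which all eigenvalues of $g$ have positive imaginary part, and orient $Z$ accordingly. By (a) the group $G_Z$ preserves this orientation.

Pulling back bundles from $S^{2m}$ we find complex vector bundles $\xi_\pm$ over $Z$ with
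\[\ch(\xi_\pm)=n_0\pm\omega,\qquad0\neq\omega\in H^{2m}(Z;\Q),\]
where $n_0$ is divisible by $|G|$. Over $G\cdot Z$ define
\begin{align*}
W^0_\Sigma&=\mathrm{Ind}(\C^{2n_0}\otimes\chi),\\
W^1_\Sigma&=\mathrm{Ind}\bigl((\xi_+\otimes\chi)\oplus(\xi_-\otimes\bar\chi)\bigr),\\
W^2_\Sigma&=\mathrm{Ind}\bigl(\C^{n_0}\otimes(\chi\oplus\bar\chi)\bigr).
\end{align*}
Over each other orbit $G\cdot Z_i$ let all three bundles be $\mathrm{Ind}(\C^{n_i}\otimes\chi_i)$, with $n_i$ chosen so that the rank is constant on $\Sigma$. The three bundles have constant Chern character. Lemma \ref{extend} gives bundles $W^0,W^1,W^2$ over $Y$. After passing to multiples we may assume that the factor $n$ is the same for all of them. Put
\[V=W^1\oplus W^2\oplus(W^0\oplus W^0)^{\oplus s}.\]
Let $a$ be trivial. Let $b$ act with weights $1$ and $-1$ on $W^1$ and $W^2$, and with weights $1$ and $-1$ on each pair $W^0\oplus W^0$. The rank $r$ of $V$ is even.

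No element $h\neq1$ has the eigenvalue $1$ on $V|_{Y^h}$, which is (D1). Condition (D2) holds for large $s$. Condition (D3) holds because all summands have constant Chern character.

\textit{The growth rate.} We use (\ref{A}). An eigenbundle $\xi$ with eigenvalue $e^{i\theta}$ and weight $b_\xi$ contributes
\[b_\xi\sum_{\kappa\geq0}\sigma^{(\kappa)}(i\theta/2)\,\ch_\kappa(\xi)\]
to $\sum_jb_j\sigma(u_j)$. So the copies of $W^0$ cancel everywhere, and $W^1$ cancels $W^2$ outside $G\cdot Z$.

The remaining components of $Y^g$ have the form $fZ$ with $h=f^{-1}gf\in C$. The contribution of $fZ$ to $A(g)$ equals the contribution $A_h$ of $Z$ to $A(h)$. Therefore
\[A(g)=\sum_{1\neq h\in C}\nu_hA_h\]
with integers $\nu_h\geq0$ which are independent of $s$, and $\nu_g>0$.

Write $\chi(h)=e^{i\theta}$. Since $\sigma^{(m)}$ is odd, over $Z$ we have
\[\sum_jb_j\sigma(u_j)=2n\,|G_Z:C|\,\sigma^{(m)}(i\theta/2)\,\omega.\]
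This class has top degree, so only the degree zero terms of the other factors matter. Let $e^{i\varphi_l}$ be the eigenvalues of $h$ on the normal bundle of $Z$. Then
\[A_h=c\,\sigma^{(m)}(i\theta/2)\prod_l\coth(i\varphi_l/2)\cdot\bigl(-\cot^2(\theta/2)\bigr)^{r/2},\]
where $c\neq0$ is independent of $h$ and $s$.

All factors are nonzero, by Lemma \ref{sigma} and because $p$ is odd. By (b) the number of angles $\varphi_l$ is odd, so $A_{h^{-1}}=A_h$. Different pairs $\{h,h^{-1}\}$ have different values of $\cot^2(\theta/2)$. As $s\to\infty$, the pair with the largest value among those with $\nu_h+\nu_{h^{-1}}>0$ dominates the sum. Hence $A(g)\neq0$ for large $s$.\hfill$\square$

\medskip\noindent
\textbf{Proof of Theorem \ref{all}.} If $G$ is a 2-group, then it has a central subgroup of order two, and the proof of Theorem \ref{souls} applies. Otherwise $G$ has an element $g$ of odd prime order. Apply Proposition \ref{datumB} with $N$ a point. Then $E_k$ is simply connected and $\pi_1(M_k)=G$ by Lemma \ref{pi}. Propositions \ref{homotopy} and \ref{growth} and Lemma \ref{curvature} give the result.\hfill$\square$

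\medskip\noindent
\textbf{Proof of Corollary \ref{cor}.} By \cite[Theorem 1.4(iii)]{BKS} the diffeomorphism type of the soul is constant on each component of $\mathfrak{M}^u_{\sec\geq0}$. So (i) follows from Theorem \ref{souls}.

For (ii), the homotopy equivalences of Proposition \ref{homotopy} lift to homotopy equivalences with trivial normal invariant between the simply connected manifolds $E_k$. By the surgery exact sequence the $E_k$ differ only by connected sums with homotopy spheres. So infinitely many of them are diffeomorphic. The actions are inequivalent because their quotients are not homeomorphic.\hfill$\square$

\medskip\noindent
\textbf{Proof of Theorem \ref{nil}.} Choose a characteristic torsion-free nilpotent subgroup $\Gamma_0\subset\Gamma$ of finite index, and put $G=\Gamma/\Gamma_0$. Let $\mathcal N$ be the simply connected nilpotent Lie group containing $\Gamma_0$ as a lattice. The induced extension of $G$ by $\mathcal N$ splits, see \cite{LR}. So $\Gamma$ acts on $\mathcal N$ by affine maps which extend the left translations by $\Gamma_0$ and whose linear parts form a finite group.

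Thus $G$ acts on the nilmanifold $N=\Gamma_0\backslash\mathcal N$. Choose an inner product on the Lie algebra which is invariant under the linear parts. The usual rescaling along the lower central series gives $G$-invariant almost flat metrics on $N$.

An element of odd prime order in $\Gamma$ has a fixed point on the contractible manifold $\mathcal N$, by Smith theory. Its image $g\in G$ has the same order. So Proposition \ref{datumB} applies.

By Lemma \ref{pi} the pullback of $E_k\to N$ to $\mathcal N$ is simply connected. The group $\Gamma$ acts freely on it with quotient $M_k$. Hence $\pi_1(M_k)=\Gamma$, and $\pi_1(E_k)=\Gamma_0$ is characteristic. Propositions \ref{homotopy} and \ref{growth} and Lemma \ref{curvature} complete the proof.\hfill$\square$

\section{Remarks}
\begin{rem}
\upshape
\begin{itemize}
\item[(i)] For $G=A_5$ one can take $p=5$. The normalizer of $C$ is dihedral of order ten, $U$ has dimension two, and Lemma \ref{line} gives
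\[Y=(\C P^1)^6\times X_2^{30}\times X_3^{20}.\]
The six projective lines correspond to the six axes through the vertices of an icosahedron. The other factors make the elements of order two and three act freely.

\item[(ii)] The $\rho$-invariant is an invariant of $h$-cobordism. So the manifolds in Theorems \ref{all}, \ref{souls} and \ref{nil} can be chosen pairwise not $h$-cobordant. Like the examples in \cite{Ot1}, they then remain distinct after multiplication by $\R$.

\item[(iii)] For every nontrivial finite group, the universal covers of our manifolds are sphere bundles or lens space bundles over a compact homogeneous space. Admissibility is used only to make $V$ a sum of homogeneous line bundles. The bundles of Proposition \ref{datumB} are obtained by gluing, and we do not know whether the corresponding manifolds $M_k$ admit nonnegative sectional curvature. Whether Theorem \ref{souls} holds for all nontrivial finite groups remains open.
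\end{itemize}
\end{rem}

\end{document}
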